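\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Test particle motion in the space--time of a Kerr black hole\\
pierced by cosmic strings of unequal tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geodesic equation for a Kerr black hole pierced by a thin cosmic string is known to be
solvable in terms of elliptic functions. We allow the two halves of the string to have different
tensions, which leads to the spinning C--metric, and prove that a fourth constant of motion
polynomial in the momenta exists if and only if the tensions are equal. For every non--extremal
spin and every non--zero tension difference, all local Killing tensors of all ranks are generated
by the metric and the two Killing vectors. For a small tension difference we compute the Melnikov
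function of every inclined, non--polar homoclinic orbit of the Kerr space--time explicitly and
show that it has a simple zero. This proves that massive particles move chaotically outside the
horizon. We also find the change of the Carter constant on resonant orbits and determine which
resonances are excited at first order.
\end{abstract}

\maketitle

\section{Introduction}
Most analytical predictions for orbits around a rotating black hole rest on the Carter constant
\cite{carter}. Together with Mino time \cite{mino} it reduces the geodesic equation of the Kerr
space--time to elliptic integrals \cite{fujita,cieslik}. The constant survives when an infinitely
thin cosmic string is placed on the rotation axis \cite{gm}. Hackmann, Hartmann, L\"ammerzahl and
Sirimachan \cite{hhls} used this to solve the geodesic equation in that space--time and to obtain
the perihelion shift and the Lense--Thirring precession.

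In \cite{hhls} the string has the same tension on both sides of the black hole. If the tensions
differ, for instance because the string ends on the horizon, the black hole accelerates. The exact
vacuum solution for this situation is the spinning C--metric \cite{kw,pd,gp}. It has a conformal
Killing tensor \cite{wp}, so the motion of light remains separable.

Much less is known for massive particles. Their Hamilton--Jacobi equation does not separate in the
usual coordinates, but this does not exclude a fourth constant of motion. Indeed, the Newtonian
analogue, the Kepler problem in a uniform field, has one. Numerical integration shows chaotic
orbits for selected parameters \cite{chen,luwu}. The rigorous results known to us are limited to
Killing tensors of low rank. Ranks two and three have been treated for static axisymmetric vacuum
metrics \cite{kokkinos,vollmer3}. The closest result is that of Vollmer \cite{vollmer}. By computer
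algebra he excluded additional stationary and axisymmetric Killing tensors up to rank nine for one
non--rotating C--metric, with mass and acceleration both equal to $1/2$. For non--integrability
results in other space--times see \cite{mps,ramond}.

The purpose of this paper is to settle the question for the whole non--extremal two--tension
family. Theorem~\ref{thm1} covers all ranks, spins and accelerations, and assumes no symmetry of
the Killing tensor. It shows that the space--times of \cite{hhls} are exactly the members of the
family with a Carter--like constant. Theorem~\ref{thm2} shows that an arbitrarily small tension
difference produces chaotic bound orbits.

The first proof draws on two classical ideas: Poincar\'e's use of integrals over closed orbits as
obstructions (see \cite{kozlov}), and Ziglin's use of complex monodromy \cite{ziglin}. We let the
monodromy act on the finite--dimensional space of local Killing tensors, so these need not be
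single--valued. The second proof uses Melnikov's method, which was applied to other perturbed
black holes in \cite{bc,ps,xue}.

Section II contains the metric and the geodesic equation. In Section III we classify the constants
of motion. Section IV treats a small tension difference to first order, and Section V uses the
result to establish chaos. Resonances are discussed in Section VI and we conclude in Section VII.
Three computations are given in the Appendix.

\section{The geodesic equation}
We use geometric units and put $x=\cos\theta$. The metric is \cite{gp}
\begin{equation}\label{metric}
ds^2=\frac{1}{\Omega^2}\left[-\frac{Q}{\rho^2}\left(dt-a(1-x^2)\beta\, d\phi\right)^2
+\frac{\rho^2}{Q}dr^2+\frac{\rho^2}{G}dx^2
+\frac{G}{\rho^2}\left(a\,dt-(r^2+a^2)\beta\, d\phi\right)^2\right] ,
\end{equation}
where $\Omega=1-\alpha rx$, $\rho^2=r^2+a^2x^2$ and
\begin{equation}
Q(r)=(r^2-2Mr+a^2)(1-\alpha^2r^2)\ ,\qquad G(x)=(1-x^2)(1-2\alpha Mx+\alpha^2a^2x^2)\ .
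\end{equation}
Throughout we assume $|a|<M$, $\beta>0$ and $0\le\alpha<1/r_+$, where $r_\pm=M\pm\sqrt{M^2-a^2}$.
The {\it exterior} is the region $r_+<r<1/\alpha$, $|x|<1$.

The angle $\phi$ has period $2\pi$. The deficit angles on the half--axes $x=\pm1$ are then
$8\pi\mu_\pm$, with string tensions
\begin{equation}
\mu_\pm=\tfrac14\left[1-\beta(1\mp2\alpha M+\alpha^2a^2)\right]\ ,\qquad
\mu_+-\mu_-=\alpha\beta M\ .
\end{equation}
Equal tensions thus mean $\alpha=0$, in which case (\ref{metric}) is the metric of \cite{hhls}.

With $p_t=-E$ and $p_\phi=\beta L$ the Hamiltonian $H=\frac12g^{\mu\nu}p_\mu p_\nu$ is
\begin{equation}\label{H}
H=\frac{1}{2V}\left(Qp_r^2+Gp_x^2-\frac{P^2}{Q}+\frac{S^2}{G}\right)\ ,\qquad
V=\frac{\rho^2}{\Omega^2}\ ,
\end{equation}
where $P=E(r^2+a^2)-aL$ and $S=L-aE(1-x^2)$. A particle of unit mass has $H=-\frac12$. We define
Mino time by $d\lambda=d\tau/V$, with $\tau$ the proper time. The motion is then the flow of
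\begin{equation}\label{h}
h=V\left(H+\tfrac12\right)=\frac12\left(Qp_r^2-\frac{P^2}{Q}+r^2\right)+\frac12K
+\frac12\left(V-\rho^2\right)\ ,\qquad K:=Gp_x^2+\frac{S^2}{G}+a^2x^2\ ,
\end{equation}
on the level $h=0$. For $\alpha=0$ we have $V=\rho^2$, and $K$ is the Carter constant.

\section{Classification of the constants of motion}
We identify a Killing tensor of rank $d$ with the corresponding function $F$ on phase space. It is
a homogeneous polynomial of degree $d$ in the momenta and satisfies $\{F,H\}=0$.

\begin{theorem}\label{thm1}
Let $|a|<M$ and $0<\alpha<1/r_+$. On any connected open subset of the exterior, every Killing
tensor of any rank is a polynomial in $E$, $L$ and $H$ with constant coefficients.
\end{theorem}

The Killing tensors of rank $d$ therefore form a space of dimension $\lfloor(d+2)^2/4\rfloor$. For
$d=9$ this is $30$, the number found in the example of \cite{vollmer}. The theorem also excludes
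any further constant of motion given by a convergent power series in the momenta, because each
homogeneous part of such a series is a Killing tensor.

We use the following known fact. Killing tensors of rank $d$ correspond one--to--one to parallel
sections of a linear connection on a vector bundle of finite rank, built from the Levi--Civita
connection, the curvature and its derivatives \cite{houri,gover}. Hence their germs at a point form
a finite--dimensional space and are determined by a finite jet. For a real--analytic or holomorphic
metric they are analytic, and they can be continued along every path on which the metric is regular
and non--degenerate. It is thus enough to prove the theorem for germs. We allow complex
coefficients.

\subsection{Motion with $E=L=0$}
Put $y=1/(\alpha r)$. Then $Q(r)=-G(y)/(\alpha^2y^4)$, and for $E=L=0$ the Hamiltonian (\ref{H})
becomes
\begin{equation}
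H_0=\frac{\alpha^2}{2\mathcal V}\left(G(x)p_x^2-G(y)p_y^2\right)\ ,\qquad
\mathcal V=\frac{1+\alpha^2a^2x^2y^2}{(x-y)^2}\ .
\end{equation}
The zeros of the quartic $G$ are $\pm1$ and $1/(\alpha r_\pm)$, one of them being at infinity if
$a=0$. They are distinct. So there is an even, non--constant elliptic function $\chi$ with
$\chi'^2=G(\chi)$. Let $\Lambda=\mathbb Z\omega_1+\mathbb Z\omega_2$ be its period lattice and $\wp$
the Weierstrass function of $\Lambda$. In the complex coordinates
\begin{equation}
x=\chi(w)\ ,\qquad y=\chi(z)\ ,\qquad U=w-z\ ,\qquad W=w+z
\end{equation}
we have $H_0=2\alpha^2\mathcal H$ with $\mathcal H=p_Up_W/\mathcal V$. The translations
$W\to W+2\omega_k$ leave $x$ and $y$ unchanged, so they preserve $\mathcal H$.

\begin{lemma}\label{periods}
For $U\notin\Lambda$ the form $\mathcal V\,dW$ has no residues. Its two periods
\begin{equation}
\Phi_k(U)=\int_{W}^{W+2\omega_k}\mathcal V\,dW\ ,\qquad k=1,2\ ,
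\end{equation}
span the same space of functions of $U$ as $1$ and $\wp(U)$.
\end{lemma}

The periods are computed in the Appendix, see (\ref{Phi}).

\begin{proposition}\label{twodim}
Every local Killing tensor of $H_0$ is a constant multiple of a power of $H_0$.
\end{proposition}

\begin{proof}
Extend the Killing tensor holomorphically to a neighbourhood of a point $(U_0,W_0)$. Since
$x\ne y$ there, $U_0\notin\Lambda$. Using $p_W=\mathcal H\mathcal V/p_U$, a Killing tensor of rank
$d$ can be written uniquely as
\begin{equation}
F=\sum_{j=0}^d A_j(U,W)\,\mathcal H^j\,p_U^{\,d-2j}\ .
\end{equation}
Hamilton's equations for $\mathcal H$ give $\dot U=\mathcal H/p_U$, $\dot W=p_U/\mathcal V$ and
$\dot p_U=\mathcal H\,\partial_U\mathcal V/\mathcal V$. Hence $\dot F=0$ is equivalent to
\begin{equation}\label{rec}
\partial_WA_{j+1}+\mathcal V\,\partial_UA_j+(d-2j)A_j\,\partial_U\mathcal V=0\ ,\qquad
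j=-1,\dots,d\ ,
\end{equation}
where $A_{-1}=A_{d+1}=0$.

Call $F$ {\it trivial} if $F=0$, or if $d$ is even and $F$ is a constant multiple of
$\mathcal H^{d/2}$. The {\it order} of $F\neq0$ is the smallest $j$ with $A_j\ne0$. Suppose that
non--trivial Killing tensors of rank $d$ exist at $(U_0,W_0)$. Choose one, $F$, whose order $j$ is as
large as possible, and put $m=d-2j$. By (\ref{rec}), $A_j=A(U)$ does not depend on $W$.

Keeping $U$ near $U_0$, continue $F$ from $W_0$ to $W_0+2\omega_k$ along a path that avoids the
zeros and poles of $\mathcal V$. Translating back gives a Killing tensor $T_kF$ at $(U_0,W_0)$. Its
coefficients $A_0,\dots,A_j$ are those of $F$. Integrating (\ref{rec}) along the path shows that
the coefficient of index $j+1$ of $T_kF-F$ is
\begin{equation}\label{jump}
-\left(\Phi_kA'+m\,\Phi_k'A\right)\ .
\end{equation}
Since $j$ is maximal, $T_kF-F$ is trivial. So (\ref{jump}) is constant, and it vanishes unless
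$j+1=d/2$, that is, unless $m=2$. By Lemma~\ref{periods}, linear combinations of the cases $k=1,2$
give
\begin{equation}\label{two}
A'=c_1\ ,\qquad \wp A'+m\,\wp'A=c_2\ ,
\end{equation}
with constants $c_1$, $c_2$ that vanish unless $m=2$.

The first equation makes $A$ a non--zero polynomial of degree at most one. The second then holds in
the whole $U$--plane. At a lattice point where $A\neq0$ its left side has a triple pole unless
$m=0$. Hence $m=0$, so $c_1=0$ and $A$ is constant. But then $F-A\mathcal H^{d/2}$ is non--trivial
and has order greater than $j$. This is a contradiction.
\end{proof}

\subsection{General motion}
\begin{proof}[Proof of Theorem~\ref{thm1}]
{\it Step 1: Killing tensors independent of $t$ and $\phi$.} Write $F=F_k+F_{k+1}+\dots+F_d$, where
$F_i$ is homogeneous of degree $i$ in $(E,L)$. By (\ref{H}), $H=H_0+H_2$, where $H_2$ is quadratic
in $(E,L)$ and does not contain $p_r$, $p_x$. The terms of lowest degree in $\{F,H\}=0$ give
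$\{F_k,H_0\}=0$. We apply Proposition~\ref{twodim} to the coefficient of each monomial in $E$, $L$.
It shows that either $F_k=0$, or $d-k$ is even and $F_k=c(E,L)H_0^{(d-k)/2}$ with a polynomial $c$.
Subtracting the Killing tensor $c(E,L)H^{(d-k)/2}$ increases $k$. After finitely many steps, $F$ is
expressed as a polynomial in $E$, $L$ and $H$.

{\it Step 2: the symmetries act diagonalizably.} The Lie derivatives along $\partial_t$ and
$\partial_\phi$ act on the space of germs of Killing tensors of rank $d$. They commute with each
other and with analytic continuation.

The metric has local analytic extensions across the axis and across the bifurcation surface of the
event horizon (see Appendix). In the first, $\partial_\phi$ is a linear rotation field. In the
second, $\partial_t+a\beta^{-1}(r_+^2+a^2)^{-1}\partial_\phi$ is a linear boost field. Such a field
is diagonalizable over $\mathbb C$, so it acts diagonalizably on finite jets of tensors at its zero.
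It therefore acts diagonalizably on Killing tensors. The two fields span the same space as
$\partial_t$ and $\partial_\phi$. Consequently the Killing tensors of rank $d$ have a basis of the
form
\begin{equation}
F=e^{v_1t+v_2\phi}f(r,x,p_r,p_x,E,L)\ ,\qquad v_1,v_2\in\mathbb C\ .
\end{equation}

{\it Step 3: $v_1=v_2=0$.} The isometry $(t,\phi)\to(-t,-\phi)$ maps $F$ to a Killing tensor
$\tilde F$ with exponents $-v_1$, $-v_2$. By Step 1, $F\tilde F$ is a non--zero polynomial in $E$,
$L$ and $H$. For fixed generic real $(E,L)$ we thus have $F\tilde F=c\prod_i(H-c_i)$, with constants
$c\neq0$ and $c_i$.

The function $H_2(r,x)$ is analytic and not constant, since it diverges on the axis. We restrict to
an open set on which $H_2\neq c_i$ for all $i$. There each $H-c_i$ is a non--degenerate quadratic
form in $(p_r,p_x)$ plus a non--zero constant, so it is irreducible in $\mathbb C[p_r,p_x]$. By
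unique factorization, $f$ is at each point proportional to a product of some of these factors. There
are finitely many such products, and each occurs on a closed set. On a smaller open set we
therefore have
\begin{equation}
f=f_0(r,x)\prod_{i\in I}(H-c_i)
\end{equation}
with a fixed index set $I$ and $f_0\neq0$.

It follows that $e^{v_1t+v_2\phi}f_0(r,x)$ is conserved for these $E$, $L$ and all $p_r$, $p_x$. Its
derivative at $p_r=p_x=0$ gives $v_1\dot t+v_2\dot\phi=0$. Here $\dot t$ and $\dot\phi$ depend only
on $r$, $x$, $E$ and $L$. By analyticity the relation holds throughout the exterior, for generic and
hence for all $(E,L)$. At any point the linear map $(E,L)\mapsto(\dot t,\dot\phi)$ is invertible. So
$v_1=v_2=0$, and Step 1 applies to $F$.
\end{proof}

\section{Analytical solution to first order in the tension difference}
We now consider particles of unit mass and expand around $\alpha=0$. From here on a prime denotes
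$d/d\lambda$. The unperturbed motion obeys $r'^2=R(r)$ and $x'^2=X(x)$ with \cite{carter,hhls}
\begin{equation}\label{RX}
R=-\kappa^2r^4+2Mr^3-Br^2+2MKr-a^2\mathcal Q\ ,\qquad X=\mathcal Q-Bx^2+a^2\kappa^2x^4\ .
\end{equation}
Here $\kappa=\sqrt{1-E^2}$, $\mathcal Q=K-(L-aE)^2$ and $B=a^2\kappa^2+L^2+\mathcal Q$.

We study eccentric, inclined bound orbits that avoid the strings. That is, $0<E<1$, $\mathcal Q>0$,
$L\neq0$, the zeros of $R$ satisfy
\begin{equation}\label{roots}
r_1>r_2\ge r_3>r_4\ge0\ ,\qquad r_2>r_+\ ,
\end{equation}
and $r_2\le r\le r_1$. We choose $r(0)=r_1$. If $r_2>r_3$, then $r(\lambda)$ is periodic with
frequency $\Upsilon_r$. If $r_2=r_3$, the orbit is {\it homoclinic}: it approaches the unstable
spherical orbit $r=r_2$ exponentially as $\lambda\to\pm\infty$. Homoclinic orbits exist for every
$|a|<M$. They form the separatrix between bound and plunging motion \cite{sw}.

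\subsection{$\theta$--motion}
Since $X(0)>0$ and $X(1)=-L^2<0$, we have $x=x_{\max}\,{\rm sn}(\gamma\lambda,k)$ with $x_{\max}<1$
and $0\le k<1$. Comparison with (\ref{RX}) gives $\gamma^2(1+k^2)=B$ and
$\gamma^4k^2=a^2\kappa^2\mathcal Q$. The same coefficients appear in $R$, so that
\begin{equation}
\frac{k^2}{(1+k^2)^2}=\frac{r_1r_2r_3r_4}{\left(\sum_{i<j}r_ir_j\right)^2}\le\frac1{36}
\end{equation}
by the inequality of arithmetic and geometric means. Hence $k^2\le17-12\sqrt2<0.03$, and the nome
$q=k^2/16+k^4/32+\dots$ is smaller than $0.002$.

Let $\mathbf K$ be the complete elliptic integral of the first kind and
$\Upsilon_\theta=\pi\gamma/(2\mathbf K)$. The Fourier series of sn \cite{ww} gives
\begin{equation}\label{xseries}
x(\lambda)=\sum_{n\ge0}x_n\sin\nu_n\lambda\ ,\qquad \nu_n=(2n+1)\Upsilon_\theta\ ,\qquad
x_n=\frac{2\pi x_{\max}}{k\mathbf K}\,\frac{q^{n+1/2}}{1-q^{2n+1}}\ .
\end{equation}
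For $a\ne0$ we have $0<x_n\le q^nx_0$. For $a=0$ only $x_0=x_{\max}$ is non--zero. The general
unperturbed orbit is $(r(\lambda),x(\lambda+\sigma))$ with a relative phase $\sigma$.

\subsection{$r$--motion}
For $\nu>0$ define
\begin{equation}
C(\nu)=\int\left(r(\lambda)^2-r_2^2\right)\cos\nu\lambda\;d\lambda\ .
\end{equation}
For a homoclinic orbit the integral extends over the real line. For a periodic orbit it extends
over one period, and $\nu$ is required to be a multiple of $\Upsilon_r$.

\begin{lemma}\label{fourier}
In both cases
\begin{equation}\label{C}
C(\nu)=\frac{2\pi}{\kappa^3}\,\frac{M\sinh\nu s_2+\kappa\nu\cosh\nu s_2}{\sinh\nu(s_1+s_2)}\ ,
\qquad s_1=\int_{r_1}^\infty\frac{dr}{\sqrt{-R}}\ ,\qquad
s_2=\int_{-\infty}^{r_4}\frac{dr}{\sqrt{-R}}\ .
\end{equation}
In particular $C(\nu)>0$, and $C(\nu)/\nu$ is decreasing.
\end{lemma}

The proof is given in the Appendix.

\subsection{The Carter constant}
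Expanding (\ref{h}) gives $h=h_0+\alpha h_1+O(\alpha^2)$ with
\begin{equation}\label{h1}
h_1=r^3x+a^2rx^3+g(x,p_x)\ ,
\end{equation}
where $g$ comes from the $\alpha$--dependence of $G$. On an unperturbed orbit (\ref{RX}) implies
\begin{equation}
r''=-2\kappa^2r^3+3Mr^2-Br+MK\ ,\qquad x''=-Bx+2a^2\kappa^2x^3\ .
\end{equation}
The terms with $B$ cancel in $rx''-r''x$, and we obtain
\begin{equation}\label{id}
2\kappa^2\left(r^3x+a^2rx^3\right)=3Mr^2x+MKx+\left(rx'-r'x\right)'\ .
\end{equation}
This identity also holds on the spherical orbit $r=r_2=r_3$.

By (\ref{h}), the exact evolution of $K$ is $K'=-x'\,\partial_x(V-\rho^2)$. To first order this
equals $-2\alpha\,\partial_\sigma(r^3x+a^2rx^3)$, evaluated on the unperturbed orbit.
Differentiating (\ref{id}) with respect to $\sigma$ and integrating over $\lambda$ gives
\begin{equation}\label{Ksol}
K(\lambda)-K(0)=-\frac{\alpha}{\kappa^2}\left(3M\int_0^\lambda r^2x'\,d\lambda
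+\Big[MKx+rx''-r'x'\Big]_0^\lambda\right)+O(\alpha^2)\ ,
\end{equation}
uniformly on bounded intervals of $\lambda$.

\section{Chaotic orbits}
\begin{theorem}\label{thm2}
Let $|a|<M$, and take any homoclinic orbit of the equal--tension space--time with $\mathcal Q>0$ and
$L\ne0$, as in Section IV. There is an $\alpha_0>0$ such that for $0<\alpha<\alpha_0$ the
$(r,\theta)$--motion of a unit mass with the same $E$ and $L$ has the following properties.
\begin{enumerate}
\item The stable and unstable manifolds of the perturbed spherical orbit intersect transversally in
the level $h=0$.
\item There is a hyperbolic invariant set on which an iterate of the Poincar\'e map is conjugate to
the shift on two symbols. Its orbits stay in a compact part of $r_+<r<1/\alpha$, $|x|<1$.
\item Every real--analytic constant of motion on a connected neighbourhood of these orbits in the
level $h=0$ is constant.
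\end{enumerate}
\end{theorem}

We use three classical results. Consider a planar Hamiltonian $\mathcal J_0$ with a homoclinic loop
to a hyperbolic saddle, and a time--periodic perturbation $\alpha\mathcal J_1+O(\alpha^2)$. The
Melnikov function is the integral of $\{\mathcal J_0,\mathcal J_1\}$ along the loop, as a function of
the phase of the perturbation. If it has a simple zero, there is a transverse homoclinic orbit for
all small $\alpha\ne0$ \cite[Sec.~4.5]{gh}. By the Smale--Birkhoff theorem, every neighbourhood of
the closure of that orbit contains an invariant set as in statement 2 \cite[Sec.~5.3]{gh}. Such a
set excludes non--constant analytic integrals \cite[Ch.~III]{moser}.

\begin{proof}
We first reduce to a periodically forced system, following \cite{hm}. Let $(J,\psi)$ be
action--angle variables of the unperturbed $x$--motion. Since
$\partial h_0/\partial J=\Upsilon_\theta>0$, we can solve $h=0$ for $J$ near the homoclinic orbit:
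\begin{equation}
-J=\mathcal J_0(r,p_r)+\alpha\,\mathcal J_1(r,p_r,\psi)+O(\alpha^2)\ ,\qquad
\mathcal J_1=h_1/\Upsilon_\theta\ .
\end{equation}
This is the Hamiltonian for $(r,p_r)$ with $\psi$ as time. The point $(r_2,0)$ is a hyperbolic saddle
of $\mathcal J_0$, because $r_2$ is exactly a double zero of $R$ and $R>0$ on both sides of it.

Along the loop $\{\mathcal J_0,\mathcal J_1\}=\partial_\psi\mathcal J_1-d\mathcal J_1/d\psi$. The
bracket does not change if we subtract from $\mathcal J_1$ its value at the saddle, and the total
derivative then integrates to zero. Moreover $\Upsilon_\theta$ is constant on the loop and
$d\psi=\Upsilon_\theta\,d\lambda$. So the Melnikov function is a non--zero multiple of
$d\mathcal M/d\sigma$, where
\begin{equation}
\mathcal M(\sigma)=\int_{-\infty}^\infty
\left(h_1\big|_{r=r(\lambda)}-h_1\big|_{r=r_2}\right)d\lambda
\end{equation}
and $x$, $p_x$ are evaluated at $\lambda+\sigma$.

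The term $g$ of (\ref{h1}) cancels in this difference, and so does the term $MKx$ of (\ref{id}). The
boundary term $(r-r_2)x'-r'x$ vanishes at $\lambda=\pm\infty$. Since $r(\lambda)$ is even,
(\ref{xseries}) gives
\begin{equation}\label{melnikov}
\mathcal M(\sigma)=\frac{3M}{2\kappa^2}\int_{-\infty}^\infty(r^2-r_2^2)\,x(\lambda+\sigma)\,d\lambda
=\frac{3M}{2\kappa^2}\sum_{n\ge0}x_nC(\nu_n)\sin\nu_n\sigma\ .
\end{equation}

At $\sigma_*=\pi/(2\Upsilon_\theta)$ all $\cos\nu_n\sigma_*$ vanish. Hence $d\mathcal M/d\sigma=0$
there, and
\begin{equation}\label{second}
\frac{d^2\mathcal M}{d\sigma^2}(\sigma_*)=-\frac{3M}{2\kappa^2}\sum_{n\ge0}(-1)^n\nu_n^2x_nC(\nu_n)\ .
\end{equation}
Lemma~\ref{fourier} gives $0<C(\nu_n)\le(2n+1)C(\nu_0)$. The modulus of the $n$th term is therefore
at most $(2n+1)^3q^n$ times the term $n=0$. For $q<0.002$ we have $\sum_{n\ge1}(2n+1)^3q^n<0.06$.
So (\ref{second}) is non--zero and the zero $\sigma_*$ is simple.

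The three quoted results now apply. The invariant set lies close to the unperturbed orbit, on which
$r_+<r_2\le r\le r_1$ and $|x|\le x_{\max}<1$. This gives the confinement in statement 2.
\end{proof}

\section{Observables}
A string of uniform tension changes only the $\phi$--motion \cite{hhls}, so $K$ stays constant. A
tension difference changes $K$, and with it the eccentricity and the inclination of the orbit.

Consider a resonant orbit with $\Upsilon_\theta/\Upsilon_r=j/l$ in lowest terms. The unperturbed
$(r,\theta)$--motion closes after $l$ radial periods, and the square bracket in (\ref{Ksol}) then
vanishes. In the remaining integral only those harmonics of $x$ contribute for which $\nu_n$ is a
multiple of $\Upsilon_r$, that is, for which $l$ divides $2n+1$. The change of $K$ over these $l$
periods is thus
\begin{equation}\label{drift}
\Delta K=-\frac{3l\,(\mu_+-\mu_-)}{\beta\,(1-E^2)}
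\sum_{n\ge0,\ l\,|\,2n+1}\nu_nx_nC(\nu_n)\cos\nu_n\sigma+O(\alpha^2)\ ,
\end{equation}
with $x_n$ and $C$ given by (\ref{xseries}) and (\ref{C}). Since $C>0$, we obtain a complete
selection rule at first order.
\begin{itemize}
\item If $l$ is even, the sum is empty. An example is $\Upsilon_\theta/\Upsilon_r=3/2$.
\item If $l$ is odd and $a\ne0$, the sum is a non--zero analytic function of $\sigma$. It vanishes for
only finitely many phases in each period.
\item If $a=0$, the first--order term is present exactly when $l=1$.
\end{itemize}

\section{Conclusions}
Among non--extremal Kerr black holes with thin strings on the two half--axes, as described by
(\ref{metric}), a fourth constant of motion polynomial in the momenta exists precisely when the two
tensions agree. The constant on which the solution of \cite{hhls} rests therefore has no
counterpart of any rank for unequal tensions. For a small tension difference every inclined,
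non--polar homoclinic orbit gives rise to chaotic bound motion. Equations (\ref{melnikov}) and
(\ref{drift}) give the leading effects explicitly.

Theorem~\ref{thm1} holds for all $0<\alpha<1/r_+$. Theorem~\ref{thm2} is perturbative, and we have
not estimated $\alpha_0$. We have not treated extremal or charged black holes, and we derive no new
observational bound on the tensions.

\section{Appendix}
\subsection{Computation of $\Phi_k$}
Here we prove Lemma~\ref{periods}. For quartics $f(u)=\sum_{i=0}^4\binom4if_iu^i$ we use the classical
polar form and bilinear invariant \cite{olver},
\begin{eqnarray}
f(x,y)&=&f_0+2f_1(x+y)+f_2(x^2+4xy+y^2)+2f_3xy(x+y)+f_4x^2y^2\ ,\\
\langle f,\hat f\rangle&=&f_0\hat f_4-4f_1\hat f_3+6f_2\hat f_2-4f_3\hat f_1+f_4\hat f_0\ .
\end{eqnarray}
We also use the Hessian $Z=(4GG_{uu}-3G_u^2)/48$ of $G$. Its extreme coefficients are
$Z_0=G_0G_2-G_1^2$ and $Z_4=G_2G_4-G_3^2$. The group $SL(2,\mathbb C)$ acts by M\"obius maps on $u$,
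$x$, $y$ and in the usual way on binary quartics. The expressions $du^2/G$, $f(x,y)/(x-y)^2$ and
$\langle f,\hat f\rangle$ are invariant, and $Z$ is covariant.

We have $\mathcal V=N(x,y)/(x-y)^2$ with $N(u)=1+\alpha^2a^2u^4$. The coefficients of $G$ are
\begin{equation}
(G_0,\dots,G_4)=\left(1,\ -\tfrac12\alpha M,\ \tfrac16(\alpha^2a^2-1),\ \tfrac12\alpha M,\
-\alpha^2a^2\right)\ .
\end{equation}
It follows that
\begin{equation}\label{pair}
\langle N,G\rangle=G_4+\alpha^2a^2G_0=0\ ,\qquad
s:=\langle N,Z\rangle=Z_4+\alpha^2a^2Z_0=-\tfrac14\alpha^2M^2(1+\alpha^2a^2)\neq0\ .
\end{equation}

Now transform $G$ to $4u^3-g_2u-g_3$, so that we may take $\chi=\wp$. The discriminant
$D=g_2^3-27g_3^2$ is non--zero. In this form $Z=-(u^2+g_2/4)^2-2g_3u$, and
\begin{equation}\label{gram}
\langle G,G\rangle=2g_2\ ,\qquad\langle G,Z\rangle=3g_3\ ,\qquad\langle Z,Z\rangle=g_2^2/6\ .
\end{equation}
This Gram matrix has determinant $D/3\neq0$. The addition formulas \cite{ww}
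\begin{equation}
\wp(U)+\wp(W)=\frac{(x+y)(2xy-g_2/2)-g_3}{(x-y)^2}\ ,\qquad
\wp(U)\wp(W)=\frac{(xy+g_2/4)^2+g_3(x+y)}{(x-y)^2}
\end{equation}
can be written as
\begin{equation}\label{add}
\frac{G(x,y)}{(x-y)^2}=\wp(U)+\wp(W)\ ,\qquad
\frac{Z(x,y)}{(x-y)^2}=-\wp(U)\wp(W)-\frac{g_2}{12}\ .
\end{equation}

Fix $U\notin\Lambda$. The function $\mathcal V$ has poles only where $x=y$ on the Riemann sphere, that
is, at $W=\omega\in\Lambda$. The reflection $W\to2\omega-W$ exchanges $x$ and $y$. So $\mathcal V$ is
even about each pole and has no residues. In particular $\Phi_k$ depends neither on the path nor on
its starting point. We may therefore replace $\mathcal V$ by its average over the four translations
$W\to W+\omega$ with $\omega\in\Lambda/2\Lambda$.

Each of these translations shifts $w$ and $z$ by the same half period. It thus acts on $x$ and $y$ by
the same M\"obius map, which preserves $du^2/G$ and hence $G$ and $Z$. These maps form a Klein
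four--group. Each of its three involutions is conjugate to $u\to-u$ and has trace $1$ on quartics.
The invariant quartics thus form a space of dimension $(5+3)/4=2$, which is spanned by $G$ and $Z$.

The average $\bar N$ of $N$ lies in this space and has the same pairings (\ref{pair}) as $N$. By
(\ref{gram}),
\begin{equation}
\bar N=\frac{3s}{D}\left(2g_2Z-3g_3G\right)\ .
\end{equation}
We insert this in (\ref{add}) and integrate over $W$. With $\eta_k=\zeta(W+\omega_k)-\zeta(W)$, where
$\zeta$ is the Weierstrass zeta function, the result is
\begin{equation}\label{Phi}
\Phi_k(U)=\frac{6s}{D}\left[\eta_k\left(2g_2\wp(U)+3g_3\right)
-\omega_k\left(3g_3\wp(U)+\frac{g_2^2}{6}\right)\right]\ .
\end{equation}
The two functions in round brackets span the same space as $1$ and $\wp(U)$, because the determinant
of their coefficients is $D/3$. Finally $s\ne0$, and Legendre's relation gives
$\eta_1\omega_2-\eta_2\omega_1=\pm2\pi i\neq0$. This proves the lemma.

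\subsection{Regular coordinates at the axis and at the horizon}
Near $\theta=0$ put $\varphi=(1-2\alpha M+\alpha^2a^2)\beta\phi$ and
$\xi_1+i\xi_2=\theta e^{i\varphi}$. Only a local extension is needed, so the period of $\phi$ plays no
role. The expressions $\theta^2$, $\theta\,d\theta$, $\theta^2d\varphi$ and
$d\theta^2+\theta^2d\varphi^2$ are analytic in $(\xi_1,\xi_2)$. In (\ref{metric}) the coefficients of
$d\theta^2$ and $\theta^2d\varphi^2$ are analytic in $\theta^2$ and agree at $\theta=0$. The mixed term
contains $d\varphi$ only through $\theta^2d\varphi$. Hence the metric is analytic and non--degenerate
at $\xi_1=\xi_2=0$, and $\partial_\varphi$ generates the rotations of the $\xi$--plane.

Near $r=r_+$ put
\begin{equation}
\tilde\varphi=\beta\phi-\frac{at}{r_+^2+a^2}\ ,\qquad r-r_+=\varrho^2\ ,\qquad
\xi_\pm=\varrho\,e^{\pm\kappa_+t}\ ,\qquad
\kappa_+=\frac{(dQ/dr)(r_+)}{2(r_+^2+a^2)}\ .
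\end{equation}
Now $\varrho^2$, $\varrho\,d\varrho$, $\varrho^2dt$ and $d\varrho^2-\kappa_+^2\varrho^2dt^2$ are
analytic in $\xi_\pm$. The coefficients of $d\varrho^2$ and $-\kappa_+^2\varrho^2dt^2$ are analytic in
$\varrho^2$, and both equal $4V/(dQ/dr)$ at $r_+$. The mixed term contains $dt$ only through
$\varrho^2dt$. Hence the metric is analytic and non--degenerate at $\xi_\pm=0$. The field $\partial_t$
at fixed $\tilde\varphi$ is the boost $\kappa_+(\xi_+\partial_{\xi_+}-\xi_-\partial_{\xi_-})$.

\subsection{Computation of $C(\nu)$}
Here we prove Lemma~\ref{fourier}. For $r_2>r_3$, $r(\lambda)$ is an elliptic function of order two
with a rectangular period lattice. For $r_2=r_3$ it is
\begin{equation}
r=r_2+\frac{2b_1b_2}{(b_1+b_2)\cosh\left(\kappa\sqrt{b_1b_2}\,\lambda\right)+b_2-b_1}\ ,\qquad
b_1=r_1-r_2\ ,\quad b_2=r_2-r_4\ .
\end{equation}
In both cases $r$ is real on the imaginary $\lambda$--axis. It increases from $r_1$ to $+\infty$ at
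$\lambda=is_1$, continues from $-\infty$ to $r_4$ at $\lambda=i(s_1+s_2)$, and then retraces its path.
Thus $r$ has the imaginary period $2i(s_1+s_2)$. Up to periods, its only poles are $is_1$ and
$i(s_1+2s_2)$.

The function $u=1/r$ satisfies $u'^2=-\kappa^2+2Mu+O(u^2)$. Near a pole $\lambda_0$ we therefore have
\begin{equation}
u=c\,(\lambda-\lambda_0)+\tfrac12M(\lambda-\lambda_0)^2+\dots\ ,
\end{equation}
with $c=i\kappa$ at the first pole and $c=-i\kappa$ at the second. The residue of $r^2e^{i\nu\lambda}$
is $(i\nu c-M)c^{-3}e^{i\nu\lambda_0}$.

Integrate $(r^2-r_2^2)e^{i\nu\lambda}$ around a rectangle of height $2(s_1+s_2)$ with its base on the
real axis. In the periodic case the width is one period and the vertical sides cancel. In the
homoclinic case their contribution tends to zero as the width grows. Since $r$ is even, we obtain
\begin{equation}
\left(1-e^{-2\nu(s_1+s_2)}\right)C(\nu)=\frac{2\pi}{\kappa^3}
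\left[(M+\kappa\nu)e^{-\nu s_1}-(M-\kappa\nu)e^{-\nu(s_1+2s_2)}\right]\ ,
\end{equation}
which is (\ref{C}). Both $\sinh\nu s_2/\sinh\nu(s_1+s_2)$ and $\cosh\nu s_2/\sinh\nu(s_1+s_2)$ are
positive and decreasing for $\nu>0$. Hence so is $C(\nu)/\nu$.

\end{document}
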